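# How Many Patients Can Multi-Arm Response-Adaptive Randomization Save? An Exact Nonparametric Answer under Time Trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Response-adaptive randomization (RAR) is often recommended for multi-arm trials on grounds of power, and often rejected because of time trends. We determine how many patients it can save. The problem is to test that no treatment outperforms its comparator, with level $\alpha$ and with power $1-\beta$ whenever one does so by $\delta$ in a bounded distributional score. The response distributions are unspecified and may drift. For trials with a common control, we show that as $\delta,\alpha,\beta\to0$ the smallest sample size over all designs and tests is given by the max–min value of an explicit function. The best non-adaptive design requires the min–max value of the same function. For testing the homogeneity of an even number $K$ of treatments with a score in $[0,1]$, the two sample sizes are asymptotic to
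$$\delta^{-2}\Big\{\sqrt{2\log(1/\alpha)}+\sqrt{K\log(1/\beta)}\Big\}^2\quad\text{and}\quad K\delta^{-2}\Big\{\sqrt{\log(1/\alpha)}+\sqrt{\log(1/\beta)}\Big\}^2,$$
with or without time trends. The optimum is attained by an exponentially weighted procedure with finite-sample level and power guarantees, which also covers tests of stochastic dominance. If a trial with a common control must also name an effective treatment, with strong error control under trends, the saving disappears.

## 1. Introduction

RAR lets the assignment probabilities of a trial depend on the responses already observed. Its classical theory selects a target allocation and constructs a rule that tracks it with little variability [11, 12]. Baldi Antognini, Frieri and Zagoraiou [3] recently extended this program to nonparametric models. Treatments are compared through functionals of their distributions, targets are derived from estimation criteria, and the allocation proportions attain a semiparametric efficiency bound. They list power, time trends and type-I error among the obstacles to the use of RAR. They leave finite-sample inference and tests of stochastic dominance for future work.

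Efficient tracking does not tell a trialist whether adaptation reduces the number of patients needed. For several treatments this is among the main claims made for RAR, and simulation studies have reached different conclusions [19, 24, 25]. Power-optimal targets are known [4, 22], but they depend on which arms are best and worst. They are therefore discontinuous at the null hypothesis, near which power is decided. Time trends can also invalidate the usual tests after adaptive allocation [23].

This paper computes the smallest sample size at which any design and test can deliver a given level and power. First, in Sections 3 and 4 we introduce a RAR procedure whose level and power are guaranteed in finite samples under arbitrary drift. Second, in Section 5 we prove a lower bound for all designs and all families of pairwise comparisons. The procedure attains it for every trial with a common control, with arbitrary variance bounds, and for the homogeneity test with an even number of arms and equal bounds. In these cases the gain from adaptation is exactly a duality gap. Third, in Section 6 we show that the homogeneity result persists when trends are excluded, and that strong error control under trends removes the gain. Section 7 discusses what remains open.

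Our setting differs from the closest earlier work in requiring a hard cap on the sample size together with both error probabilities. Sharp results for the *expected* sample size go back to Chernoff [7]; see [15] for multi-arm threshold tests. With a cap, Castro [6] obtains rates for detecting a signal against a known baseline. Nitinawarat et al. [17] give bounds on the error exponent that need not match, and Imbens et al. [14] show that elimination designs can strictly improve on complete randomization for selecting the best arm. Qin and Russo [18] point out the lack of a sharp theory for such fixed-budget problems.

Several of our tools are borrowed. The weights adapt the optimistic exponential weights of Auer et al. [2]. Pooling evidence across arms chosen by a bandit rule to test a global null appears in [13]. Lower bounds built from responses that react to the design block by block appear in [16]. To our knowledge, the exact constants, the max–min formula and the potential function used for the lower bound are new.

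## 2. Setup and notation

Patients $t=1,\dots,n$ are assigned to treatments $A_t\in\{1,\dots,K\}$ and respond with $Y_t$. Let $\mathcal F_t$ be the history after $t$ patients. Given $\mathcal F_{t-1}$, the potential outcome under treatment $k$ has distribution $F_{t,k}$, and $A_t$ is drawn independently of the potential outcomes with probabilities $p_t$. The distributions $F_{t,k}$ may change with $t$ and may depend on $\mathcal F_{t-1}$. This covers time trends, and also the selection of patients in the light of earlier results.

The protocol lists $J$ comparisons, and every arm appears in at least one. Comparison $j$ consists of an ordered pair of distinct arms $(h_j,l_j)$ and a function $g_j$ with $|g_j|\le1$. Its effect at time $t$ is
$$\Delta_{t,j}=\int g_j\,dF_{t,h_j}-\int g_j\,dF_{t,l_j}.$$
The only restriction on the distributions is
$$\int g_j^2\,dF_{t,k}\le\nu_k^2\qquad\text{for }k\in\{h_j,l_j\},\tag{1}$$
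where $\nu_1,\dots,\nu_K\in(0,1]$ are given. Put $\nu_*=\min_k\nu_k$.

If a score takes values in $[0,1]$, subtracting $1/2$ makes (1) hold with $\nu_k=1/2$ for all distributions. We call this the *unrestricted model*. It includes the threshold score of [3] and, after rescaling, their linear and utility scores when these are bounded.

The hypotheses are
$$H_0:\ \Delta_{t,j}\le0\ \text{ for all }t,j;\qquad H_j:\ \Delta_{t,j}\ge\delta\ \text{ for all }t.$$
A design and test are *valid* if they reject with probability at most $\alpha$ under $H_0$, and at least $1-\beta$ under each $H_j$. Let $n^*$ be the smallest $n$ for which a valid design and test exist. Designs that stop early are included, with $n$ as their maximal sample size.

Let $v_j\in\mathbb R^K$ have entry $1$ at $h_j$, entry $-1$ at $l_j$, and zeros elsewhere. For $u\in\mathbb R^J$ and $N\in(0,\infty)^K$, write
$$v_u=\sum_ju_jv_j,\qquad \|v\|_N^2=\sum_k\frac{\nu_k^2v_k^2}{N_k}.$$
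Finally, $\mathcal S_K$ is the open simplex of allocations and $\mathcal W$ is the closed simplex in $\mathbb R^J$.

**Example 2.1.** Suppose that all ordered pairs are compared on one score. Then $H_0$ states that the $K$ scores are equal, and the alternatives state that two of them differ by at least $\delta$. With equal variances, the power-optimal target divides the patients between the best and the worst arm [22]. Its sample size does not depend on $K$, while that of the balanced design is proportional to $K$. We shall locate $n^*$ between these two benchmarks.

## 3. The exponentially weighted RAR procedure

The procedure maintains weights on the comparisons, and randomizes in favor of the arms involved in those with large weight. Fix tuning constants $\kappa_0>0$, $\kappa_1,\dots,\kappa_J\ge1$ and $\varepsilon\in(0,1/4]$. Put
$$R=\max_{j\ge1}\kappa_j,\qquad \eta=\frac{\varepsilon\nu_*^2}{6},\qquad b_\varepsilon=\log\frac1\beta+\frac{R\log J}{\eta}.$$
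For $w\in\mathcal W$ define
$$m_k(w)=\sum_jw_j|v_{jk}|,\qquad f_k(w)=\kappa_0m_k(w)^2+\sum_j\kappa_jw_j|v_{jk}|,\qquad Q(w)=\sum_k\nu_k\sqrt{f_k(w)}.$$

Start from uniform weights $w_1$. Patient $t$ receives treatment $k$ with probability
$$p_{t,k}=(1-\varepsilon)\frac{\nu_k\sqrt{f_k(w_t)}}{Q(w_t)}+\frac\varepsilon K.\tag{2}$$
After observing the response, compute the inverse-probability estimates and the step size
$$D_{t,j}=\frac{v_{j,A_t}\,g_j(Y_t)}{p_{t,A_t}},\qquad D_{t,0}=\sum_{j\ge1}w_{t,j}D_{t,j},\qquad s_t=\frac{(1-\varepsilon)\delta}{(1+\varepsilon)Q(w_t)^2},$$
together with the variance terms
$$\psi_{t,j}=\tfrac{1+\varepsilon}2\kappa_js_t^2\|v_j\|_{p_t}^2\quad(j\ge1),\qquad \psi_{t,0}=\tfrac{1+\varepsilon}2\kappa_0s_t^2\|m(w_t)\|_{p_t}^2.$$
The weights are updated by
$$w_{t+1,j}\propto w_{t,j}\,e^{\eta G_{t,j}},\qquad G_{t,j}=s_tD_{t,j}+\psi_{t,j}+\frac{b_\varepsilon}{n\kappa_j}.\tag{3}$$
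The final test rejects $H_0$ when
$$Z_n:=\sum_{t\le n}(s_tD_{t,0}-\psi_{t,0})\ \ge\ \kappa_0^{-1}\log(1/\alpha).\tag{4}$$

The term $\psi_{t,j}$ in (3) rewards comparisons that are currently sampled little, so that an effective treatment is not abandoned after an unlucky start. Every assignment probability is at least $\varepsilon/K$.

## 4. Finite-sample properties of the procedure

For $a,b>0$ let
$$U_\kappa(a,b)=\max_{w\in\mathcal W}\ Q(w)^2\Big\{\frac a{\kappa_0}+b\sum_j\frac{w_j}{\kappa_j}\Big\}.$$
This quantity is unchanged when all the $\kappa$'s are multiplied by the same positive number.

**Theorem 4.1.** *Let $\delta\le\varepsilon^2\nu_*^2/(KR)$. For every $n$, the procedure (2)–(4) rejects with probability at most $\alpha$ under $H_0$. It rejects with probability at least $1-\beta$ under every $H_j$, provided that*
$$n\ \ge\ \frac{1+\varepsilon}{(1-\varepsilon)^2}\cdot\frac{2\,U_\kappa(\log(1/\alpha),\,b_\varepsilon)}{\delta^2}.\tag{5}$$

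*Proof.* See Appendix A.1.

The proof shows that $\exp(\kappa_0Z_t)$ is a supermartingale under $H_0$. By Ville's inequality, the trial may therefore stop as soon as $Z_t$ crosses the threshold in (4), with the same guarantees.

## 5. The minimal sample size

We now put $\alpha=e^{-aL}$ and $\beta=e^{-bL}$, with $a,b>0$ fixed. All limits are taken as $\delta\to0$ and $L\to\infty$, with no relation required between the two. We assume:

**Condition C1.** All comparisons use the same function $g$, and their ordered pairs are distinct.

**Condition C2.** For every $k$, the function $g$ takes both values $\nu_k$ and $-\nu_k$.

Condition C1 is relaxed in Example 5.3. Condition C2 ensures that the bounds (1) can be attained. It holds for threshold scores in the unrestricted model, and whenever $g$ has range $[-1,1]$.

For $w\in\mathcal W$ and $p\in\mathcal S_K$ define
$$\Phi(w,p)=\sqrt a\,\Big\|\sum_jw_jv_j\Big\|_p+\sqrt b\sum_jw_j\|v_j\|_p,$$
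and set
$$T_{\rm ad}=\max_{w}\inf_{p}\Phi(w,p)^2,\qquad T_{\rm fix}=\inf_p\max_w\Phi(w,p)^2.$$
By the triangle inequality, $T_{\rm fix}=(\sqrt a+\sqrt b)^2\,\Gamma$, where $\Gamma=\inf_p\max_j\|v_j\|_p^2$.

We say that the trial has a *common control* if its pairs are $(k,1)$ for $k=2,\dots,K$. We say that it contains a *perfect matching* if $K/2$ of its pairs cover all the arms.

**Theorem 5.1.** *Assume C1–C2.*

*(i) For every family of comparisons,*
$$T_{\rm ad}\le\liminf\frac{\delta^2n^*}{2L}\le\limsup\frac{\delta^2n^*}{2L}\le\inf_\kappa U_\kappa(a,b).$$

*(ii) Suppose that the trial has a common control, with arbitrary $\nu_1,\dots,\nu_K$, or that it contains a perfect matching and all $\nu_k$ equal $\nu$. Then the two bounds coincide, and*
$$n^*\sim\frac{2L}{\delta^2}\,T_{\rm ad}.$$
*In the second case, $T_{\rm ad}=\nu^2(2\sqrt a+\sqrt{2Kb})^2$.*

*(iii) For every family, the smallest sample size among designs that do not use the responses is asymptotic to $2LT_{\rm fix}/\delta^2$. The same lower bound applies to any design whose allocation proportions converge in probability to one fixed vector under all i.i.d. response laws with scores of order $\delta$.*

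*Proof.* See Appendix A.3.

Three consequences deserve mention.

- Adaptation exchanges the order of the two optimizations. An optimal RAR design performs as if it knew a least favorable weighting of the comparisons before choosing its allocation.
- Part (iii) covers any design that settles near the null on a single limiting allocation, which is what tracking a continuous target is meant to achieve. Such a design saves no patients to first order, however small its allocation variance.
- The lower bound in (i) uses only one i.i.d. null distribution, and alternatives with deterministic, piecewise constant trends of size $O(\delta)$. Protection against large or history-dependent trends thus costs nothing further in the cases of (ii).

### 5.1 Examples

**Example 5.1 (homogeneity).** Consider Example 2.1 in the unrestricted model, with $K$ even. Theorem 5.1 gives
$$n^*\sim\delta^{-2}\Big\{\sqrt{2\log(1/\alpha)}+\sqrt{K\log(1/\beta)}\Big\}^2.\tag{6}$$
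The best non-adaptive design has $K$ in front of both logarithms. An oracle that knows the relevant pair has $2$ in front of both. Optimal adaptation therefore pays the oracle price for the level and the balanced price for the power. For $K\ge4$, no design has the performance of the oracle target.

**Example 5.2 (common control).** Here
$$T_{\rm fix}=(\sqrt a+\sqrt b)^2\Big\{\nu_1+\Big(\sum_{k\ge2}\nu_k^2\Big)^{1/2}\Big\}^2,$$
which corresponds to Dunnett's square-root allocation [8]. For $K\ge3$ we always have $T_{\rm ad}<T_{\rm fix}$. If $w$ is not a vertex of $\mathcal W$, the triangle inequality is strict at the optimal fixed allocation. If $w$ is a vertex, then $\inf_p\Phi(w,p)=(\sqrt a+\sqrt b)(\nu_1+\nu_k)$ for some $k$.

When all $\nu_k$ equal $\nu$,
$$T_{\rm ad}=\nu^2\min_{0<q<1}\Bigg\{\sqrt{\frac{a}{q(1-q)}}+\sqrt{b\Big(\frac1q+\frac{K-1}{1-q}\Big)}\Bigg\}^2.\tag{7}$$
For the lower bound in (7), take $w$ uniform and use convexity and symmetry in $p$. For the upper bound, give the control the share $q$, divide the rest in proportion to $w$, and apply Jensen's inequality. The minimizing $q$ lies between Dunnett's share and $1/2$, which supports the practice of protecting the control allocation [21]. As $K\to\infty$, the ratio $T_{\rm ad}/T_{\rm fix}$ tends to $b/(\sqrt a+\sqrt b)^2$. This is one quarter when $\alpha=\beta$.

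**Example 5.3 (complete distributions).** When the treatment distributions cross, their ranking depends on the score chosen [3]. Suppose instead that each pair is compared at each of $d$ thresholds, using $g(y)=\mathbf 1\{y>\tau\}-1/2$ in the unrestricted model. For an ordinal endpoint we may use all the thresholds. With a common control, $H_0$ then states that the control stochastically dominates every other arm. With all pairs, $H_0$ states that the distributions are identical, and the alternatives are separated from it in Kolmogorov distance.

If $\log d=o(L)$, formulas (6) and (7) remain exact. Indeed, let $\kappa_j$ depend only on the pair. Then $U_\kappa$ is unchanged, and $d$ enters (5) only through $\log J$. The lower bound for a single threshold also applies, because under its null all arms have the same distribution. To first order, there is no cost in leaving the threshold unspecified.

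## 6. Stationary responses and strong error control

One may ask how much more could be saved if trends were known to be absent.

**Theorem 6.1.** *Assume C1–C2 with all $\nu_k$ equal to $\nu$, and require validity only for i.i.d. responses. Then the smallest sample size $n^*_{\rm iid}$ satisfies*
$$\liminf\frac{\delta^2n^*_{\rm iid}}{2L}\ge\nu^2(2\sqrt a+\gamma\sqrt b)^2.$$
*Here $\gamma=\sqrt{2K}$ if the trial contains a perfect matching. If it contains all pairs $(h,l)$ with $h$ in a set of $K_1$ arms and $l$ among the other $K_2=K-K_1$, we may take $\gamma=\sqrt{K_1}+\sqrt{K_2}$.*

*Proof.* See Appendix A.4.

Thus (6) is also exact in the classical i.i.d. model. For odd $K$, the proof of Theorem 5.1(ii) still gives (6) as an upper bound, and Theorem 6.1 shows that it is within 3% of the truth. Table 1 evaluates the formulas.

**Table 1.** Limiting ratio of the minimal adaptive sample size to the minimal non-adaptive one, for $\alpha=\beta$ and equal $\nu_k$.

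| Problem | $K=3$ | $K=4$ | $K=6$ | $K=10$ |
|---|---|---|---|---|
| Homogeneity, with or without trends | 0.812 to 0.825 | 0.729 | 0.622 | 0.524 |
| Common control, with trends | 0.842 | 0.763 | 0.678 | 0.597 |
| Common control, i.i.d. (lower bound) | 0.836 | 0.750 | 0.655 | 0.563 |

A confirmatory trial must usually say which treatment is effective. Call a procedure *strongly valid* if it declares a set of comparisons positive, subject to two requirements:

- it declares $j$ positive with probability at most $\alpha$ whenever $\Delta_{t,j}\le0$ for all $t$, whatever the other effects are;
- under each $H_j$, it declares at least one comparison positive with probability at least $1-\beta$.

**Theorem 6.2.** *Assume C1–C2 and a common control. The smallest sample size of a strongly valid procedure, over all adaptive designs, is asymptotic to $2LT_{\rm fix}/\delta^2$. It is attained by a non-adaptive design.*

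*Proof.* See Appendix A.5.

The saving in Theorem 5.1 therefore comes from pooling evidence across arms. Theorem 6.2 is a sharp counterpart, for testing, of the order-optimality of uniform sampling in adversarial best-arm identification [1].

## 7. Discussion

For the main multi-arm designs, the results settle to first order whether RAR increases power under time trends. It does so for the global hypothesis, by a factor that is explicit and can be large. For a trial with a common control that must identify an effective arm with strong error control, it does not. In that case an argument for RAR has to rest on patient benefit or on expected sample size.

The sharp constants concern small effects and small error probabilities. Theorem 4.1 holds in finite samples, but its lower-order terms have not been optimized and are large at conventional error rates. Table 1 should not be read as a forecast for a trial with $\alpha=0.05$, and we report no simulations. Outside the unrestricted model, the procedure also needs the bounds (1).

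Several problems remain open. We have only upper and lower bounds for the homogeneity test with odd $K$ or unequal variances, and for a common control in the i.i.d. model. Quantile scores and delayed responses are not covered. It would also be useful to know whether the two bounds in Theorem 5.1(i) can differ.

## Appendix A. Proofs of the main results

### A.1 Proof of Theorem 4.1

We omit the index $t$ when possible. Put $e_t=s_t\delta/2$ and $c_j=b_\varepsilon/(n\kappa_j)$.

*Exponential bounds.* Since $m_k\le1$, $\sum_km_k=2$ and $f_k\ge\max(m_k,\kappa_0m_k^2)$, we have $Q^2\ge4\nu_*^2\max(1,\kappa_0)$. The condition on $\delta$ then gives $\max(\kappa_0,R)\,s\le\varepsilon^2/(4K)$. As $|D_j|\le K/\varepsilon$, it follows that $\kappa_js|D_j|\le\varepsilon/4$ for $j=0,\dots,J$.

Conditionally on the past, $D_j$ has mean $\Delta_j$ and second moment at most $\|v_j\|_p^2$ for $j\ge1$. Likewise $D_0$ has mean $\Delta_0:=\sum_jw_j\Delta_j$ and, by Minkowski's inequality, second moment at most $\|m(w)\|_p^2$. The inequality $e^x\le1+x+(1+\varepsilon)x^2/2$, valid for $|x|\le\varepsilon$, yields
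$$\mathbb E\big\{\exp(\pm\kappa_js_tD_{t,j})\mid\mathcal F_{t-1}\big\}\le\exp\{\kappa_j(\pm s_t\Delta_{t,j}+\psi_{t,j})\},\qquad j=0,\dots,J.\tag{8}$$
Under $H_0$, the process $\exp(\kappa_0Z_t)$ is therefore a supermartingale starting at one. This proves the level.

*Regret of the weights.* From (2), $\sum_k\nu_k^2f_k/p_k\le Q^2/(1-\varepsilon)$. Hence
$$\psi_{t,0}+\sum_{j\ge1}w_{t,j}\psi_{t,j}\le e_t.\tag{9}$$
Condition (5) implies
$$(1-\varepsilon)e_t\ge\frac{\log(1/\alpha)}{n\kappa_0}+\sum_jw_{t,j}c_j.\tag{10}$$
Since $\|v_j\|_p^2\le2K/\varepsilon$, we have $\psi_j\le s\le1/8$. Also $c_j\le R\sum_iw_ic_i\le Re_t\le1/8$. Thus $|G_j|\le1$, and by (9)–(10),
$$\sum_jw_j(\psi_j+c_j)^2\le\tfrac14\cdot2e_t.$$
Moreover, whichever arm $k$ is assigned,
$$\sum_jw_jD_j^2\le\frac{m_k}{p_k^2}\le\frac{Q^2}{(1-\varepsilon)^2\nu_*^2}.$$
Combining the last two displays,
$$\sum_jw_jG_j^2\le\frac{4e_t}{(1-\varepsilon^2)\nu_*^2}+e_t\le\frac{6e_t}{\nu_*^2}.$$
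Write $\bar G_t=\sum_jw_{t,j}G_{t,j}$. Using $e^x\le1+x+x^2$ for $x\le1$, we obtain $\log\sum_jw_{t,j}e^{\eta G_{t,j}}\le\eta(\bar G_t+\varepsilon e_t)$. Summing over $t$ gives, for every $j$ and every sample path,
$$\sum_t\bar G_t\ge\sum_tG_{t,j}-\frac{\log J}\eta-\varepsilon\sum_te_t.\tag{11}$$

*Power.* Under $H_j$, (8) shows that $\exp[-\kappa_j\sum_{i\le t}\{s_i(D_{i,j}-\delta)+\psi_{i,j}\}]$ is a supermartingale. With probability at least $1-\beta$, therefore,
$$\sum_tG_{t,j}\ge2\sum_te_t+\frac{b_\varepsilon-\log(1/\beta)}{\kappa_j}\ge2\sum_te_t+\frac{\log J}{\eta}.$$
On this event, (11) gives $\sum_t\bar G_t\ge(2-\varepsilon)\sum_te_t$. Applying (9) and then (10),
$$Z_n\ge\sum_t\Big\{\bar G_t-e_t-\sum_jw_{t,j}c_j\Big\}\ge\sum_t\Big\{(1-\varepsilon)e_t-\sum_jw_{t,j}c_j\Big\}\ge\frac{\log(1/\alpha)}{\kappa_0}.\qquad\square$$

### A.2 A change-of-measure lemma

For each lower bound, we suppose that a valid procedure with at most $2LT/\delta^2$ patients exists along a sequence $\delta\to0$, $L\to\infty$, and derive a contradiction. Adding patients whose responses are ignored, we may take $n=\lfloor2LT/\delta^2\rfloor$.

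Divide the patients into a fixed number $M$ of consecutive blocks, whose sizes differ by at most one. Let $n_{\ell k}$ be $\delta^2/(2L)$ times the number assigned to arm $k$ in block $\ell$. Then $\sum_{\ell,k}n_{\ell k}\le T$ and, eventually, $\sum_kn_{\ell k}\le2T/M$ for every $\ell$.

Let $z=(z_{\ell k})$ be a uniformly bounded array whose row $z_\ell$ is determined before block $\ell$ begins. Using C2, let $P_z$ be the law of the trial when arm $k$ in block $\ell$ responds at two fixed points with
$$g(Y)=\pm\nu_k\quad\text{with probabilities }(1\pm\delta z_{\ell k}/\nu_k)/2.$$
These laws satisfy (1) and have scores $\delta z_{\ell k}$. For another array $\xi$, define the cost
$$\mathcal C(\xi)=\sum_{\ell,k}n_{\ell k}(z_{\ell k}-\xi_{\ell k})^2/\nu_k^2.$$

**Lemma A.1.** *Let $\Xi$ be a fixed bounded set of deterministic arrays. Let $E$ be an event with $P_\xi(E)\le e^{-cL}$ for all $\xi\in\Xi$. Then, for every $c'<c$,*
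$$P_z\Big(E,\ \inf_{\xi\in\Xi}\mathcal C(\xi)\le c'\Big)\to0.$$

*Proof.* Put $\zeta=(c-c')/3$. The cost is uniformly Lipschitz on bounded sets. Hence there is a fixed finite subset of $\Xi$ on which its minimum is always within $\zeta$ of the infimum over $\Xi$. It suffices to show that $P_z(E,\ \mathcal C(\xi)\le c'+\zeta)\to0$ for a single $\xi$.

The assignment probabilities cancel from $dP_z/dP_\xi$. Under $P_z$, given the past and the assignment, a patient on arm $k$ in block $\ell$ contributes to its logarithm a term with mean $\delta^2(z_{\ell k}-\xi_{\ell k})^2/(2\nu_k^2)+O(\delta^3)$ and variance $O(\delta^2)$. Since $n\delta^2=O(L)$, Chebyshev's inequality for martingales gives
$$\log(dP_z/dP_\xi)=L\,\mathcal C(\xi)+o_p(L).$$
The probability in question is therefore at most $e^{L(c'+2\zeta)}P_\xi(E)+o(1)$, which tends to zero. $\square$

We shall also use the information of an allocation $N\in[0,\infty)^K$ about comparison $j$:
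$$I_j(N)=\min\Big\{\sum_kN_kd_k^2/\nu_k^2:\ v_j^\top d=1\Big\}=\|v_j\|_N^{-2}.$$
It is zero if either arm is unsampled. A minimizer $d_j(N)$ can be chosen with entries in $[-1,1]$ and supported on the pair. The function $I_j$ is superadditive, and $\min_jI_j(N)\le\sum_kN_k/\Gamma$.

### A.3 Proof of Theorem 5.1

**Lower bound in (i).** Fix $T<T_{\rm ad}$. Choose $\varepsilon,r\in(0,1)$ and then $M$ such that
$$(1-\varepsilon)T_{\rm ad}-\frac T{1-r}>K\varepsilon,\qquad \frac{2T}M\le r\varepsilon.\tag{12}$$
We construct responses that remain plausible under both $H_0$ and some $H_j$, whatever the design does.

*Step 1: a potential function.* A *state* consists of a nonempty set $S$ of comparisons, a number $x>0$ and numbers $y_j>0$ for $j\in S$. These numbers will be the costs that can still be incurred against $H_0$ and against $H_j$. For $u\in[0,\infty)^S$ and $N\in[\varepsilon,\infty)^K$, set
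$$B(u,N;x,y)=\sum_kN_k+\sqrt x\,\|v_u\|_N+\sum_{j\in S}u_j\big(\sqrt{y_j}\,\|v_j\|_N-1\big),$$
$$H(u;x,y)=\min_NB(u,N;x,y),\qquad V(S,x,y)=\max_uH(u;x,y).$$
The function $H$ is continuous in $u$, and $H(0;x,y)=K\varepsilon$. It tends to $-\infty$ as $|u|\to\infty$, as is seen by taking every $N_k=|u|^{2/3}$. The maximum is therefore attained.

The initial state is $S=\{1,\dots,J\}$, $x=(1-\varepsilon)a$ and $y_j=(1-\varepsilon)b$. Put $T'=(1-\varepsilon)T_{\rm ad}$ and take $u=2T'w$, where $w$ attains the maximum defining $T_{\rm ad}$. Writing $N=\tau p$ with $p\in\mathcal S_K$, we find
$$B\ge\tau+2T'\sqrt{T'/\tau}-2T'\ge T'.$$
Thus initially $V\ge(1-\varepsilon)T_{\rm ad}$.

*Step 2: first-order conditions.* Consider a state with $V>K\varepsilon$. Let $u$ be a maximizer. Its support $S'$ is nonempty.

The minimizer $N$ of $B(u,\cdot\,;x,y)$ is unique. Indeed, arms outside the pairs of $S'$ have $N_k=\varepsilon$, and $B$ is strictly convex in the remaining coordinates. For $j\in S'$ define
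$$z_k=\frac{\sqrt x\,\nu_k^2(v_u)_k}{N_k\|v_u\|_N},\qquad d^j_k=\frac{\sqrt{y_j}\,\nu_k^2v_{jk}}{N_k\|v_j\|_N},\qquad \lambda=\frac{\|v_u\|_N}{2\sqrt x},\qquad \mu_j=\frac{u_j\|v_j\|_N}{2\sqrt{y_j}},$$
with $z=0$ if $v_u=0$. Direct calculation gives
$$\sum_kN_kz_k^2/\nu_k^2\le x,\qquad \sum_kN_k(d_k^j)^2/\nu_k^2=y_j.\tag{13}$$
The condition $\partial B/\partial N_k\ge0$ at the minimizer reads
$$\lambda z_k^2+\sum_{j\in S'}\mu_j(d_k^j)^2\le\nu_k^2\qquad\text{for every }k.\tag{14}$$

We claim that
$$v_j^\top(z+d^j)=1\qquad\text{for }j\in S'.\tag{15}$$
For fixed $\tilde N$, the function $B$ is convex in $u$. It has a subgradient at $u$ with components $\chi_j(\tilde N)=v_j^\top(z+d^j)-1$, where $z$ and $d^j$ are evaluated at $\tilde N$. These components are continuous in $\tilde N$.

Let $u^h$ be $u$ with a small number $h$, of either sign, added to coordinate $j$. Let $N^h$ be the corresponding minimizer. Suppressing $(x,y)$,
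$$H(u)\ge H(u^h)\ge B(u,N^h)+h\chi_j(N^h)\ge H(u)+h\chi_j(N^h).$$
The minimizers $N^h$ are bounded, so uniqueness implies $N^h\to N$ as $h\to0$. Taking both signs of $h$ gives $\chi_j(N)=0$, which is (15).

*Step 3: one block.* At the start of block $\ell$, take $z_\ell=z$ from Step 2 and record the vectors $d^j_\ell=d^j$. After the block, move to the state $(S',x',y')$, where
$$x'=x-\sum_kn_{\ell k}z_k^2/\nu_k^2,\qquad y_j'=y_j-\sum_kn_{\ell k}(d_k^j)^2/\nu_k^2.$$
By (12), $n_{\ell k}\le r\varepsilon\le rN_k$. Hence (13) gives $x'\ge(1-r)x>0$ and $y_j'\ge(1-r)y_j>0$, so this is again a state.

For fixed $u$, the function $B$ is jointly convex in the logarithms of $N_k$, $x$ and $y_j$. Apart from a constant, it is a nonnegative combination of exponentials of convex functions of these logarithms. At $(N,x,y)$, its derivatives in $\log x$ and $\log y_j$ are $\lambda x$ and $\mu_jy_j$. Its derivative in $\log N_k$ is nonnegative, and vanishes unless $N_k=\varepsilon$. The tangent-plane inequality therefore yields
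$$H(u;x',y')\ge H(u;x,y)+\lambda x\log\frac{x'}x+\sum_{j\in S'}\mu_jy_j\log\frac{y_j'}{y_j}.$$
Now use $\log(1-q)\ge-q/(1-r)$ for $0\le q\le r$, and then (14):
$$V(S',x',y')\ge V(S,x,y)-\frac{\lambda(x-x')+\sum_j\mu_j(y_j-y_j')}{1-r}\ge V(S,x,y)-\frac{\sum_kn_{\ell k}}{1-r}.$$

*Step 4: conclusion.* By Step 1 and (12), $V$ stays above $K\varepsilon$ throughout, so the construction continues for all $M$ blocks. By (13), the entries of $z_\ell$ and $d^j_\ell$ are bounded by a constant depending only on $a$, $b$ and $\varepsilon$.

At the end $x>0$, which means that $\mathcal C(0)<(1-\varepsilon)a$. Since $P_0$ satisfies $H_0$, Lemma A.1 gives $P_z(\text{reject})\to0$.

Any $j$ in the final set $S$ belonged to all the earlier sets. By (15), the array $\xi_\ell=z_\ell+d^j_\ell$ satisfies $v_j^\top\xi_\ell=1$ in every block. Since $y_j>0$ at the end, its cost is less than $(1-\varepsilon)b$. For each $j$, apply Lemma A.1 to a bounded set $\Xi_j$ consisting of all such arrays, each of which defines a law in $H_j$. Summing over $j$ gives $P_z(\text{accept})\to0$, a contradiction.

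**Upper bound in (i).** Fix $\kappa$, scaled so that $\kappa_j\ge1$ for $j\ge1$, and fix $\varepsilon$. Theorem 4.1 applies for small $\delta$, and $U_\kappa(aL,b_\varepsilon)=LU_\kappa(a,b)+O(1)$. Let $\varepsilon\to0$ and take the infimum over $\kappa$.

**Part (ii), common control.** If $j$ is the comparison of arm $k\ge2$ with the control, then $f_k=w_j(\kappa_0w_j+\kappa_j)$. For the control, $f_1=\kappa_0+\sum_j\kappa_jw_j$. Each $\sqrt{f_k}$ is the geometric mean of two nonnegative affine functions of $w$, so $Q$ is concave. The continuous function
$$2\log Q(w)+\log\Big(\frac a{\kappa_0}+b\sum_j\frac{w_j}{\kappa_j}\Big)$$
is thus concave in $w$. It is convex in $(\log\kappa_0,\dots,\log\kappa_J)$, because log-convexity is preserved by sums and square roots.

Sion's theorem [20] states that the infimum and the maximum of a continuous convex–concave function on a product of convex sets can be exchanged when the set of the maximizing variable is compact. We may therefore exchange $\inf_\kappa$ and $\max_w$.

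With a common control, $m_k(w)=|(v_w)_k|$. By the Cauchy–Schwarz inequality,
$$Q(w)^2=\inf_p\sum_k\frac{\nu_k^2f_k(w)}{p_k}=\inf_p\Big\{\kappa_0\|v_w\|_p^2+\sum_j\kappa_jw_j\|v_j\|_p^2\Big\}.$$
A second application gives
$$\inf_\kappa\Big\{\kappa_0\|v_w\|_p^2+\sum_j\kappa_jw_j\|v_j\|_p^2\Big\}\Big\{\frac a{\kappa_0}+b\sum_j\frac{w_j}{\kappa_j}\Big\}=\Phi(w,p)^2,$$
with equality at $\kappa_0=\sqrt a/\|v_w\|_p$ and $\kappa_j=\sqrt b/\|v_j\|_p$. Hence $\inf_\kappa U_\kappa(a,b)=T_{\rm ad}$.

**Part (ii), perfect matching.** Take $\kappa_j=1$ for $j\ge1$. Then
$$Q(w)^2=\nu^2\Big\{\sum_k\sqrt{m_k}\sqrt{\kappa_0m_k+1}\Big\}^2\le2\nu^2(2\kappa_0+K).$$
The choice $\kappa_0=\sqrt{Ka/(2b)}$ gives $U_\kappa(a,b)\le\nu^2(2\sqrt a+\sqrt{2Kb})^2$. This bound holds for any family and any $K$.

Conversely, let $w$ be uniform on the matching. Then $\|v_w\|_p^2=(4\nu^2/K^2)\sum_kp_k^{-1}\ge4\nu^2$. Also $\|v_j\|_p\ge2\nu(p_{h_j}+p_{l_j})^{-1/2}$, so Jensen's inequality gives $\sum_jw_j\|v_j\|_p\ge\nu\sqrt{2K}$. Thus $T_{\rm ad}\ge\nu^2(2\sqrt a+\sqrt{2Kb})^2$, and the bounds in (i) coincide.

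**Part (iii).** Let $\theta=\sqrt a/(\sqrt a+\sqrt b)$. For the upper bound, take $T>T_{\rm fix}$ and $n=\lceil2LT/\delta^2\rceil$. Choose $p$ such that $\sigma^2=\max_j\|v_j\|_p^2$ satisfies $T>(\sqrt a+\sqrt b)^2\sigma^2$. Randomize independently with probabilities $p$, and declare $j$ positive when $\sum_tD_{t,j}\ge n\theta\delta$.

Apply the exponential bound leading to (8), with multipliers $\theta\delta/\sigma^2$ and $-(1-\theta)\delta/\sigma^2$. The two error probabilities for comparison $j$ are at most
$$\exp\{-(1-o(1))LT\theta^2/\sigma^2\}\qquad\text{and}\qquad\exp\{-(1-o(1))LT(1-\theta)^2/\sigma^2\}.$$
These are eventually below $\alpha/J$ and $\beta$. Rejecting $H_0$ when some comparison is declared positive gives a valid test.

For the lower bound, take $T<T_{\rm fix}$ and one block. If the design ignores the responses, we may generate its assignments first, and hence its scaled counts $N$. Choose $j$ with $I_j(N)\le T/\Gamma$ and put $z=\theta d_j(N)$. Then
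$$\mathcal C(0)\le\theta^2T/\Gamma<a,\qquad \mathcal C(d_j(N))\le(1-\theta)^2T/\Gamma<b.$$
By Lemma A.1, both decisions have probability tending to zero, which is impossible. If instead the allocation proportions converge in probability to a fixed $p$, define $j$ and $z$ from $N=Tp$. The two bounds on the costs then hold up to $o_p(1)$, and the same contradiction follows. $\square$

### A.4 Proof of Theorem 6.1

Take $T<\nu^2(2\sqrt a+\gamma\sqrt b)^2$, one block with scaled counts $N$, and $\theta=2\sqrt a/(2\sqrt a+\gamma\sqrt b)$. Consider only the pairs of the matching, or those between the two sets. Put $z_k=\theta/2$ for their first members and $z_k=-\theta/2$ for their second members. Then $\mathcal C(0)\le T\theta^2/(4\nu^2)<a$.

For a matching, the least sampled pair has $N_h+N_l\le2T/K$. Moving its two entries to $\pm1/2$ costs at most $T(1-\theta)^2/(2K\nu^2)$.

For two sets, take the least sampled arm of each, so that $K_1N_h+K_2N_l\le T$. Raise $z_h$ by $(1-\theta)\sqrt{K_1}/\gamma$ and lower $z_l$ by $(1-\theta)\sqrt{K_2}/\gamma$.

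In both cases we obtain an i.i.d. law in some $H_j$, at a cost of at most $T(1-\theta)^2/(\gamma^2\nu^2)<b$. Lemma A.1 again shows that both decisions have probability tending to zero. $\square$

### A.5 Proof of Theorem 6.2

The non-adaptive procedure in the proof of Theorem 5.1(iii) is strongly valid, which gives the upper bound.

For the lower bound, take $T<T_{\rm fix}$ and $\theta=\sqrt a/(\sqrt a+\sqrt b)$. Choose $I^\circ$ and $M$ such that
$$T/\Gamma<I^\circ,\qquad I^\circ+\frac{2T}{M\nu_*^2}<(\sqrt a+\sqrt b)^2.$$
Write $n_\ell=(n_{\ell k})_k$, and keep the control at $z_{\ell1}=0$. For each comparison $j$, set $z_{\ell,h_j}=\theta$ if $\sum_{i<\ell}I_j(n_i)<I^\circ$, and $z_{\ell,h_j}=0$ otherwise.

Fix $j$, and subtract $\theta d_j(n_\ell)$ from $z_\ell$ in the blocks where $z_{\ell,h_j}=\theta$. The resulting array has zero effect for comparison $j$ in every block. One block contributes at most $2T/(M\nu_*^2)$ to the information, so the cost of this array is at most
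$$\theta^2\{I^\circ+2T/(M\nu_*^2)\}<a.$$
By Lemma A.1, the probability of declaring $j$ positive tends to zero, for every $j$.

By superadditivity, some $j$ satisfies $\sum_\ell I_j(n_\ell)\le T/\Gamma<I^\circ$. For this $j$ we have $z_{\ell,h_j}=\theta$ in every block. Adding $(1-\theta)d_j(n_\ell)$ to $z_\ell$ gives a law in $H_j$, at a cost of at most $(1-\theta)^2I^\circ<b$. By Lemma A.1, the probability of declaring nothing also tends to zero, a contradiction. $\square$
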